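\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Independence of Secondary Characteristic Classes in Cyclic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorokhovsky's characteristic map assigns cyclic cocycles on
$C_0^\infty(M)\rtimes\Gamma$ to the secondary classes of an equivariant
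bundle of rank $n$ on a $q$-manifold $M$. For $q\ge2$ we construct a
finitely generated group acting on $\R^q$ for which this map is
injective in an explicit range. For $n\ge 3q$ the range contains all of
$H^*(WO_q)$, including the rigid classes. For the tangent bundle we
obtain non-zero rigid classes of $H^*(WO_q)$ for every $q\ge7$. We also
prove a vanishing theorem for families of flat bundles, which shows that
our construction needs a condition on the rank.
\end{abstract}

\section{Introduction}

Gorokhovsky \cite{Go} extended Connes' Godbillon--Vey cocycle \cite{Co}
to all the secondary classes of an equivariant vector bundle. His
theorem leaves open which of the resulting cyclic classes can be
non-zero. We prove that they are linearly independent, for a suitable
action, once the rank of the bundle is large enough.

We begin with his result. Let a discrete group $\Gamma$ act on an
oriented $q$-manifold $M$, preserving the orientation, and on a trivial
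real bundle $E$ of rank $n$ over $M$. The Hopf algebra of differential
forms on $GL_n(\R)$ then yields a map
\begin{equation}
\chi: H^*\bigl(W(\mathfrak{gl}_n,O_n)_q\bigr)\to
HP^*\bigl(C_0^\infty(M)\rtimes\Gamma\bigr).
\end{equation}
By \cite[Section 7]{Go} we have $\chi=\Phi\circ\Delta_E$. Here
$\Delta_E$ is the classical characteristic map to the cohomology of the
homotopy quotient $M_\Gamma$, and $\Phi$ is Connes' map. The map $\Phi$
identifies $\bigoplus_dH^d(M_\Gamma;\Cb)$ with a direct summand of
periodic cyclic cohomology \cite{BN,Cr}. Hence
\begin{equation}\label{ker}
\ker\chi=\ker\Delta_E .
\end{equation}

The domain of $\chi$ is the cohomology of the algebra
\[
WO_{n,q}=\Lambda(h_i: i\le n,\ i\text{ odd})\otimes
\R[c_1,\dots,c_n]/(\deg>2q),
\]
where $\deg c_i=2i$ and $dh_i=c_i$; see \cite{KT}. One writes $WO_q$ for
$WO_{q,q}$. A monomial $h_Ic_J$ is given by a set $I$ and a multiset $J$
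of indices. Let $|I|$ and $|J|$ be their sums, and let $i_1=\min I$. We
put $\min\emptyset=\infty$ and $\max\emptyset=0$. The \emph{Vey
monomials} are those with
\begin{equation}\label{vey}
|J|\le q<i_1+|J|,\qquad i_1\le j\ \text{ for every odd } j\in J .
\end{equation}
They form a basis of the cohomology. Those with $I\neq\emptyset$ and
$i_1+|J|\ge q+2$ are called \emph{rigid}, since they are constant under
deformations \cite{He1}.

The natural question is whether these classes satisfy any universal
linear relation. For $E=TM$ this is the problem, going back to
\cite{BH}, of the injectivity of $H^*(WO_q)\to H^*(B\Gamma_q)$, where
$B\Gamma_q$ is Haefliger's classifying space. Fuks announced a general
non-triviality theorem \cite{Fu}, but we know of no complete proof. Many
classes are detected by locally homogeneous foliations and by residues
\cite{KT,Ba,He2}; see the survey \cite{Hu2}. Non-zero rigid classes were
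found by Hurder for framed foliations \cite{Hu1,Hu3}, and by Hurder and
Asuke for transversely holomorphic ones; see \cite{As}. We know of no
earlier example with a non-zero rigid class in $H^*(WO_q)$. Later work on
the cyclic side, such as \cite{KaT,RS,Mo}, gives further constructions of
the cocycles.

Our main result is Theorem \ref{main}. For a Vey monomial put
\begin{equation}\label{rank}
r(I,J)=
\begin{cases}
|J|+\max I&\text{if $J$ has no odd element},\\
|J|+i_1+\max(I\setminus\{i_1\})&\text{otherwise}.
\end{cases}
\end{equation}
\emph{For every $q\ge2$ and every $n$ there is a finitely generated
group acting on $\R^q$ and on $\R^q\times\R^n$ for which $\chi$ is
injective on the span of the Vey monomials with $r(I,J)\le n$.} If
$n\ge3q$, this span contains
\begin{equation}\label{sub}
H^*(WO_q)\otimes\Lambda(h_i: q<i\le n-2q,\ i\text{ odd}).
\end{equation}
In particular there is no relation among the secondary cyclic classes
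that holds in all ranks.

The proof uses families of flat bundles with at most $q$ parameters. Its
main step shows that the Borel element of degree $2i-1$ bounds in a
family of rank $i$ with $i$ parameters. This rests on the theorems of
Borel--Yang \cite{BY} and Nesterenko--Suslin \cite{NS}. Products of these
bounding chains give cycles dual to the Vey basis. We then convert the
cycles into group actions, following ideas of Mather \cite{Ma} and Segal
\cite{Se}.

We do not settle injectivity for all $n$, or for $E=TM$, but we prove a
result on each question. For $E=TM$, Theorem \ref{tangent} gives at least
$2^{\lceil q/2\rceil-3}-1$ independent rigid classes in $H^*(B\Gamma_q)$
for every $q\ge7$. Theorem \ref{vanish} shows that $h_nc_J$, for odd
$n\ge3$ and $|J|=q$, vanishes on all $q$-parameter families of flat
bundles of rank $n$. For example, when $q=2$ such families detect
$h_nc_2$ in rank $n+2$, and do not detect it in rank $n$.

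Section \ref{S:chains} introduces the complex of families, and Section
\ref{S:filt} constructs the bounding chains. Section \ref{S:act} passes
from families to group actions. The main theorem is proved in Section
\ref{S:main}. Sections \ref{S:fol} and \ref{S:rep} contain the two
further results. Homology and cohomology have real coefficients unless
others are indicated.

\section{Chain complex for families of flat bundles}\label{S:chains}

This section sets up simplicial Chern--Weil theory \cite{Du} in the form
we need. For related uses of families see \cite{Ka,BR}.

Put $G_n=GL_n(\R)$ and $\square^j=[0,1]^j$. A \emph{$(j,p)$-cell} is a
smooth map $g=(g_1,\dots,g_p):\square^j\to G_n^p$. It is
\emph{degenerate} if it is independent of one of the coordinates
$y_1,\dots,y_j$. Let $C_{j,p}(n)$ be the real vector space spanned by
the cells, modulo the degenerate ones. Let $C(n)$ be the total complex,
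whose differential $\partial$ is the cubical boundary plus $(-1)^j$
times the bar differential. This is the complex of smooth cubical chains
on the nerve of $G_n$, so
\begin{equation}\label{BO}
H_*(C(n))=H_*(BO_n).
\end{equation}
Cells with $j\le q$ span a subcomplex $F_qC(n)$. We write $B_*(L)$ for
the bar complex of a group $L$ regarded as discrete. Thus
$F_0C(n)=B_*(G_n)$. For $n\le N$ we regard $C(n)$ as a subcomplex of
$C(N)$.

Let $\varepsilon_kg$ be the degenerate $(j,p)$-cell obtained by
substituting $1$ for $y_k$, and put
\begin{equation}\label{nat}
g^\natural=(1-\varepsilon_1)\cdots(1-\varepsilon_j)g .
\end{equation}
This operation kills degenerate cells. It is a natural chain map which
splits the projection from all chains to $C(n)$. The restriction of
$g^\natural$ to each face $y_k=1$ is zero.

Given a cell, put $u_0=1$ and $u_k=(g_1\cdots g_k)^{-1}$. The trivial
bundle on $\square^j\times\Delta^p$ has the connection and the metric
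\begin{equation}\label{conn}
\nabla=d+\sum_{k=0}^p t_k\,u_k^{-1}du_k,\qquad
S=\sum_{k=0}^p t_k\,u_k^{T}u_k ,
\end{equation}
where the $t_k$ are barycentric coordinates. These are compatible with
faces, up to a gauge transformation for the face $t_0=0$. Let $R$ be the
curvature of $\nabla$, and let $\nabla^*$ be its adjoint with respect to
$S$. We use power sums as generators, so that $c_i=\tr R^i$. For odd $i$
let $h_i$ be the Chern--Simons form of $c_i$ along the segment from the
metric connection $(\nabla+\nabla^*)/2$ to $\nabla$. Then $dh_i=c_i$.

Integration over $\square^j\times\Delta^p$ pairs $C(n)$ with the algebra
\[
W=\Lambda(h_1,h_3,\dots)\otimes\R[c_1,c_2,\dots].
\]
The pairing is compatible with the inclusions $C(n)\subset C(N)$, and
$\la dw,z\ra=\la w,\partial z\ra$. The entries of $R$ lie in the ideal
generated by the $dy_k$, so
\begin{equation}\label{bott}
\la h_Ic_J,F_qC(n)\ra=0\qquad\text{if }|J|>q .
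\end{equation}
Hence $WO_{n,q}$ pairs with $F_qC(n)$.

If $\Gamma$ acts on $M$ and $E$ as in the introduction, the smooth
cubical chains on the nerve of the groupoid $M\rtimes\Gamma$ compute
$H_*(M_\Gamma)$. The action on $E$ maps these chains to $C(n)$. The map
$\Delta_E$ is obtained by pulling back the pairing.

On $F_0C(n)$ the form $h_i$ is a non-zero constant multiple of the Borel
form $\tr(S^{-1}dS)^{2i-1}$. Its class does not depend on the metric.
For $i>1$ the form is unchanged when $S$ is multiplied by a positive
function. For $i>n$ it vanishes, by the Amitsur--Levitzki identity:
$Y^{2n}=0$ for every $n\times n$ matrix $Y$ of $1$-forms.

The theorem of Borel and Yang \cite{BY}, for the group $SL_n$ over $\Q$,
says that restriction is an isomorphism from the continuous cohomology of
$SL_n(\R)$ to $H^*(SL_n(\Q))$. Consequently
\begin{equation}\label{BY}
\Lambda(h_i:3\le i\le n,\ i\text{ odd})\to H^*(SL_n(\Q))
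\end{equation}
is injective for all $n$, and bijective for odd $n$.

Block sum of matrices, product of cubes and the shuffle product make
$\bigoplus_nC(n)$ a differential graded algebra. Ranks and filtration
degrees add under multiplication. Make $W$ a Hopf algebra with primitive
generators $h_i$, $c_j$. Its graded dual $W^\vee$ is the free graded
commutative algebra on dual generators $b_i$, $s_j$. We have
$\partial s_i=b_i$ for odd $i$, and $\partial s_i=0$ for even $i$. The
monomials $b_Is_J$ are dual to the $h_Ic_J$ up to non-zero factors. Give
both monomials the \emph{weight} $|I|+|J|$. The differentials preserve
weight.

\begin{lemma}\label{mult}
The map $\Theta:\bigoplus_nC(n)\to W^\vee$ defined by the pairing is a
homomorphism of differential graded algebras.
\end{lemma}
\begin{proof}
The shuffles triangulate $\Delta^p\times\Delta^{p'}$. On each simplex of
this triangulation, the data \eqref{conn} of the shuffled cell are the
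direct sums of the data of the two factors. Indeed, both are affine on
the simplex and they agree at its vertices. The forms $h_i$ and $c_j$
are additive under direct sums, so the lemma follows from Fubini's
theorem.
\end{proof}

\begin{lemma}\label{beta}
For every finite set $I$ of odd positive integers there is a cycle
$\beta_I\in F_0C(\max I)$ with $\Theta(\beta_I)=b_I$.
\end{lemma}
\begin{proof}
Put $\beta_\emptyset=1$. Otherwise let $m=\max I$, and embed
$SL_m(\Q)\times\Z$ in $G_m$ by sending the generator of $\Z$ to the scalar
$2$. The class $h_1$ generates $H^1(\Z)$, and the other $h_i$ come from
the first factor. By \eqref{BY} the monomials in $h_1,h_3,\dots,h_m$ are
independent on this group. All other monomials of $W$ vanish on
$F_0C(m)$. Take for $\beta_I$ a cycle dual to $h_I$.
\end{proof}

\section{Properties of the filtration}\label{S:filt}

Let $\sd$ be the operator that cuts $\square^j$ into $2^j$ equal cubes.
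It is a chain map of $C(n)$ which preserves the filtration and the
pairing. It is the identity on $F_0$, and it commutes with the maps
induced by Lie group homomorphisms. Let $\bar C(n)$ be the direct limit
of $C(n)$ under $\sd$, with the induced filtration.

We use the following theorem of Nesterenko and Suslin \cite{NS}. If $\co$
is a commutative local ring with infinite residue field, then
$H_p(GL_n(\co))\to H_p(GL_N(\co))$ is bijective for $p\le n\le N$.

\begin{lemma}\label{stab}
For $n\le N$ the map
\[
H_d\bigl(\bar C(n)/F_q\bigr)\to H_d\bigl(\bar C(N)/F_q\bigr)
\]
is surjective for $d\le n+q+1$ and injective for $d\le n+q$.
\end{lemma}
\begin{proof}
Fix $j$, and take a cycle for the bar differential in
$C_{j,p}(N)/C_{j,p}(n)$, with $p\le n$. By \eqref{nat} it lifts to a
relative cycle of the pair of groups
$GL_n(C^\infty(\square^j))\subset GL_N(C^\infty(\square^j))$. The germs of
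smooth functions at a point of $\square^j$ form a local ring with residue
field $\R$. So the germ of our cycle at each point is a relative
boundary. Only finitely many germs occur in this relation, and therefore
it holds on a neighbourhood of the point. By compactness a power of
$\sd$ sends the cycle to a boundary.

Thus each column of $\bar C(N)/\bar C(n)$ has no homology for $p\le n$.
Dividing by $F_q$ leaves the columns with $j\ge q+1$. The resulting total
complex has no homology in degrees $\le n+q+1$, and the long exact
sequence gives the lemma.
\end{proof}

\begin{prop}\label{sigma}
For every $i\ge1$ there is a chain $\sigma_i\in F_iC(i)$ of degree $2i$
such that $\partial\sigma_i\in F_0C(i)$, $\partial\sigma_i=0$ for even
$i$, and
\begin{equation}\label{lead}
\Theta(\sigma_i)=s_i+\text{terms of higher weight}.
\end{equation}
\end{prop}
\begin{proof}
For $i=1$ take a multiple of the $(1,1)$-cell $y\mapsto e^y$. Let
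$i\ge2$ and $N=2^{i-1}+1$. Put $D(n)=0$ if $i$ is even, and
$D(n)=B_*(SL_n(\Q))\subset F_0C(n)$ if $i$ is odd. Consider the natural
map
\[
o:\ P(n)=H_{2i}\bigl(C(n)/D(n)\bigr)\to
Q(n)=H_{2i}\bigl(\bar C(n)/F_i\bigr).
\]

Let $n$ be $i$ or $N$. If $i$ is even, \eqref{BO} shows that $P(n)$ is
dual to the part of degree $2i$ of $\R[c_j:j\le n,\ j\text{ even}]$. If
$i$ is odd, $BO_n$ has no homology in degrees $2i$ and $2i-1$, so
$P(n)\cong H_{2i-1}(SL_n(\Q))$. In this case $n$ is odd, and by
\eqref{BY} the space $P(n)$ is dual to the part of degree $2i-1$ of
$\Lambda(h_3,\dots,h_n)$. Let $v_n\in P(n)$ be the element which takes
the value $1$ on $c_i$, respectively $h_i$, and vanishes on decomposable
classes. The inclusion $G_i\subset G_N$ sends $v_i$ to $v_N$. We shall
prove that $o(v_i)=0$.

Let $\lambda^\pm:G_i\to G_{N-1}\subset G_N$ be the representations on the
even and the odd part of $\Lambda^*\R^i$. As a representation of
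$G_{i-1}$, each part is $\Lambda^*\R^{i-1}$. We order the standard bases
so that $\lambda^+=\lambda^-$ on $G_{i-1}$. By Lemma \ref{stab} the map
$Q(i-1)\to Q(i)$ is surjective. Therefore
\begin{equation}\label{equal}
\lambda^+_*=\lambda^-_*:\ Q(i)\to Q(N).
\end{equation}

Both representations send $SL_i(\Q)$ to $SL_N(\Q)$, so they also map
$P(i)$ to $P(N)$. The elements $\lambda^\pm_*v_i$ vanish on decomposable
classes, and hence are multiples of $v_N$. The terms of degree $i$ in the
identity $\tr\lambda^+(e^R)-\tr\lambda^-(e^R)=\det(1-e^R)$ give
\begin{equation}\label{koszul}
\begin{split}
\tr\bigl(d\lambda^+(R)^i\bigr)-\tr\bigl(d\lambda^-(R)^i\bigr)
&=(-1)^i\,i!\,\det R\\
&=-(i-1)!\,\tr R^i+\text{products of traces}.
\end{split}
\end{equation}
For even $i$ this shows that
\begin{equation}\label{eigen}
\lambda^+_*v_i-\lambda^-_*v_i=-(i-1)!\,v_N .
\end{equation}
For odd $i$, polarize \eqref{koszul} and evaluate it on
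$(Y,Y^2,\dots,Y^2)$, where $Y=S^{-1}dS$. The left side becomes the
difference of the Borel forms of the induced metrics $\lambda^\pm(S)$.
The products of traces disappear, since $\tr Y^{2k}=0$ for $k\geq 1$. So
\eqref{eigen} holds in this case too.

Equations \eqref{equal} and \eqref{eigen} give $o(v_N)=0$. By Lemma
\ref{stab} the map $Q(i)\to Q(N)$ is injective, so $o(v_i)=0$. Thus a
representative of $v_i$, after subdivision and addition of a boundary,
becomes a chain $\sigma_i\in F_iC(i)$ with $\partial\sigma_i\in D(i)$.

It remains to check \eqref{lead}. A monomial of degree $2i$ has weight
greater than $i$ unless it is $c_J$ with $|J|=i$. We have
$\la c_i,\sigma_i\ra=1$ by the choice of $v_i$. Suppose that $J$ has at
least two elements. If one of them, $j$, is odd, then
\[
\la c_J,\sigma_i\ra=\la h_jc_{J\setminus j},\partial\sigma_i\ra=0
\]
by \eqref{bott}. If all are even, then $i$ is even, and
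$\la c_J,\sigma_i\ra=0$ by the choice of $v_i$.
\end{proof}

\section{Group actions associated with families}\label{S:act}

Let $q\ge2$. Let $\cg$ be the group of automorphisms of the vector bundle
$E=\R^q\times\R^n$ which cover orientation-preserving diffeomorphisms of
$\R^q$. We now turn cycles of $F_qC(n)$ into cycles of $\cg$. As in
\cite{Se}, the tool is the acyclicity of groups defined by conditions on
supports.

For a face $f$ of $\square^q$, let $U_f\subset\R^q$ be given by the
inequalities $x_k\le0$ for each coordinate equal to $0$ on $f$, and
$x_k\ge1$ for each coordinate equal to $1$ on $f$. Then $f\subset U_f$,
and $U_{f'}\subset U_f$ when $f'\subset f$. Let $\cn_f\subset\cg$ consist
of the automorphisms which are the identity over some neighbourhood of
$U_f$.

We use Mather's criterion \cite{Ma}, in the form given in \cite{Va}. A
group $\cn$ is acyclic if for each finitely generated subgroup $L$ there
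are a homomorphism $\psi:L\to\cn$ and an element $\tau\in\cn$ such that
$L$ commutes with $\tau\psi(L)\tau^{-1}$ and
$\psi(a)=a\,\tau\psi(a)\tau^{-1}$ for all $a\in L$.

\begin{lemma}\label{acyclic}
The groups $\cn_f$ are acyclic.
\end{lemma}
\begin{proof}
For $f=\square^q$ the group is trivial. For a proper face there are
linear coordinates $(t,y)\in\R\times\R^{q-1}$ in which
$U_f=\{t\le\phi(y)\}$, with $\phi$ continuous. A finitely generated
subgroup $L\subset\cn_f$ is supported in a closed set $Z$ disjoint from
$U_f$. A partition of unity gives smooth functions $\phi_1$, $\phi_2$
with $\phi<\phi_1<\phi_2$ and $Z\subset\{t\ge\phi_2(y)\}$. Replace the
coordinate $t$ by
\[
u=(1+y_1^2)\,\frac{t-\phi_1(y)}{\phi_2(y)-\phi_1(y)} .
\]
Then $u<0$ on $U_f$, and $u\ge\max(1,|y_1|)$ on $Z$.

Choose a smooth function $\mu$ with $\mu(u)=0$ for $u\le0$ and
$\mu(u)=u$ for $u\ge1$. Let $\tau$ add $3\mu(u)$ to $y_1$, keeping $u$,
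the other $y_k$ and the fibre coordinates fixed. Then $\tau\in\cn_f$, and
\[
\tau^kZ\subset\{u\ge1,\ |y_1-3ku|\le u\}.
\]
For $k\ge0$ these sets are disjoint and form a locally finite family. So
$\psi(a)=\prod_{k\ge0}\tau^ka\tau^{-k}$ is a well-defined element of
$\cn_f$, and the criterion applies.
\end{proof}

\begin{prop}\label{realize}
For each cycle $z\in F_qC(n)$ there is a class
$\zeta\in H_*((\R^q)_{\cg})$ such that
$\la\Delta_E[w],\zeta\ra=\la w,z\ra$ for all cocycles $w\in WO_{n,q}$.
\end{prop}
\begin{proof}
Suppose that groups $L_f$ are attached to the faces of $\square^q$, with
compatible homomorphisms $L_f\to L_{f'}$ for $f'\subset f$. Let
\[
K(L)=\bigoplus_f f\otimes B_*(L_f)
\]
be the total complex of the cellular boundary and the bar differential.
Put $\cp_f=C^\infty(f,G_n)$, with the restriction maps. There is an
evident chain map $K(\cp)\to F_qC(n)$, through which $WO_{n,q}$ pairs
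with $K(\cp)$.

We first move $z$ to $K(\cp)$. An injection
$\{1,\dots,j\}\to\{1,\dots,q\}$ identifies $\square^j$ with a face of
$\square^q$ containing the origin, and orients that face. Given a
$(j,p)$-cell $g$, transport $g^\natural$ to this oriented face, and
average over all injections. This defines a chain map
$F_qC(n)\to K(\cp)$. Indeed, $g^\natural$ has no boundary on the faces
$y_k=1$, and all injections defined on a given subset of $j-1$ elements
have the same number of extensions. The map preserves the pairing,
because $g^\natural-g$ is degenerate. Let $z'$ be the image of $z$.

Choose a smooth non-decreasing function $\kappa:\R\to[0,1]$ which is $0$
on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Define $\kappa_f:\R^q\to f$
by applying $\kappa$ to the coordinates that vary on $f$. Embed $\cp_f$
in $\cg$ by sending $g$ to the gauge transformation $g\circ\kappa_f$.
The image normalizes $\cn_f$. It meets $\cn_f$ trivially, since
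$\kappa_f(U_f)=f$. So we have subgroups
\[
\cg_f=\cn_f\rtimes\cp_f\subset\cg .
\]
If $f'\subset f$, then $\kappa_f=\kappa_{f'}$ near $U_{f'}$. Hence
$\cg_f\subset\cg_{f'}$, and this inclusion covers the restriction
$\cp_f\to\cp_{f'}$. By Lemma \ref{acyclic} each projection
$\cg_f\to\cp_f$ induces an isomorphism in homology. Filtering by
$\dim f$, we see that the same holds for $K(\cg_\bullet)\to K(\cp)$.
Lift the class of $z'$ to a cycle $z''$ of $K(\cg_\bullet)$.

The group $\cg_f$ fixes $f$ pointwise. We therefore obtain a chain map
from $K(\cg_\bullet)$ to the chains on the nerve of $\R^q\rtimes\cg$ by
regarding $f\otimes(a_1,\dots,a_p)$ as a cube in $\R^q\times\cg^p$. Let
$\zeta$ be the class of the image of $z''$. If $g_k\in\cp_f$ is the
projection of $a_k$, the action on $E$ sends this cube to the cell
$(g_1,\dots,g_p)\circ\kappa_f|_f$. The monotone change of variables
$\kappa_f|_f$ does not alter integrals. Thus
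$\la\Delta_E[w],\zeta\ra=\la w,z'\ra=\la w,z\ra$.
\end{proof}

\section{Independence of secondary characteristic classes}\label{S:main}

\begin{prop}\label{dual}
For every Vey monomial $m=h_Ic_J$ there is a cycle
$z_m\in F_qC(r(I,J))$ such that $\la m,z_m\ra\ne0$, and
$\la m',z_m\ra=0$ for every other Vey monomial $m'$ whose weight is at
most that of $m$.
\end{prop}
\begin{proof}
Let $\sigma_J$ be the product of the chains $\sigma_j$, $j\in J$, in any
order. If $J$ has no odd element, take $z_m=\sigma_J\beta_I$. This is a
cycle in $F_{|J|}C(r(I,J))$. By Lemmas \ref{mult} and \ref{beta} and
Proposition \ref{sigma}, the part of lowest weight of $\Theta(z_m)$ is
$b_Is_J$.

Suppose that $J$ has an odd element. Put $I'=I\setminus\{i_1\}$ and
\begin{equation}
z_m=\partial(\sigma_{i_1}\sigma_J)\,\beta_{I'} .
\end{equation}
This is a cycle in $C(r(I,J))$. Expand it by the Leibniz rule. In each
non-zero term one factor $\sigma_k$, with $k$ odd, is replaced by
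$\partial\sigma_k\in F_0$. By \eqref{vey} we have $k\ge i_1$, so the term
has filtration degree at most $i_1+|J|-k\le q$.

The part of lowest weight of $\Theta(z_m)$ is
\[
\partial(s_{i_1}s_J)\,b_{I'}=(1+n_{i_1})\,b_Is_J+
\sum_{k>i_1,\ k\text{ odd}}n_k\,b_kb_{I'}\,s_{i_1}s_{J\setminus k},
\]
where $n_k$ is the multiplicity of $k$ in $J$. Each term of the last sum
contains $s_{i_1}$, and all its factors $b$ have indices greater than
$i_1$. So it violates the last condition in \eqref{vey}, and pairs to
zero with all Vey monomials.
\end{proof}

Combining the two constructions gives the main result.

\begin{thm}\label{main}
Let $q\ge2$ and $n\ge1$. There are a finitely generated group $\Gamma$,
acting on $\R^q$ by orientation-preserving diffeomorphisms, and a
$\Gamma$-equivariant trivial bundle of rank $n$, such that
\[
\chi:H^*\bigl(W(\mathfrak{gl}_n,O_n)_q\bigr)\to
HP^*\bigl(C_0^\infty(\R^q)\rtimes\Gamma\bigr)
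\]
is injective on the span of the Vey monomials with $r(I,J)\le n$. This
span contains all classes of degree at most $2n-\sqrt n$. If $n\ge3q$,
it contains the subalgebra \eqref{sub}, and in particular all of
$H^*(WO_q)$.
\end{thm}
\begin{proof}
Let $w$ be a non-zero linear combination of these monomials, and let $m$
be a monomial of largest weight occurring in it. Then $z_m\in F_qC(n)$,
and $\la w,z_m\ra\ne0$ by Proposition \ref{dual}. Proposition
\ref{realize} turns the finitely many cycles $z_m$ into homology classes
of $(\R^q)_{\cg}$. Cycles representing these classes involve finitely
many elements of $\cg$. Let $\Gamma$ be the subgroup that these elements
generate. Then $\Delta_E[w]\ne0$ in $H^*((\R^q)_\Gamma)$ for every such
$w$, and $\chi[w]\ne0$ by \eqref{ker}.

A monomial of weight $k$ has $r(I,J)\le k$. Its degree is
$2k-\#I\ge2k-\sqrt k$, since $I$ consists of distinct odd numbers. So
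degree at most $2n-\sqrt n$ implies $k\le n$. Finally, if $J$ has an odd
element then $i_1\le|J|\le q$. Hence $r(I,J)\le2q+\max I$ in all cases,
which proves the last assertion.
\end{proof}

\section{Relation with foliations}\label{S:fol}

We now take $E=TM$. In this case $\Delta_E$ factors through
$H^*(B\Gamma_q)$, so classes which are independent for some action are
independent as characteristic classes of foliations.

Write $q=N+2\ell$ with $N\ge3$ and $\ell\ge1$. Let $\Gamma$ be the group
of all transformations of $M=\R^N\times\Cb^\ell$ of the form
\begin{equation}\label{heis}
(y,z)\mapsto\bigl(gy+v,\ e^{2\pi i(\eta_1(y)+t_1)}z_1,\dots,
e^{2\pi i(\eta_\ell(y)+t_\ell)}z_\ell\bigr),
\end{equation}
where $g\in SL_N(\Q)$, $v\in\Q^N$, $\eta_a\in(\Q^N)^*$ and $t_a\in\Q$.
They are real analytic and preserve volume.

\begin{thm}\label{tangent}
Consider the Vey monomials $h_Ic_J$ of $WO_q$ such that
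$I\subset[3,N]$, $|J|\le N$, and all elements of $J$ are even and at most
$2\ell$. For the action \eqref{heis}, their images under $\chi$ are
linearly independent. So are their images in $H^*(B\Gamma_q)$.

In particular, for $q\ge7$ the $2^{\lceil q/2\rceil-3}-1$ rigid classes
\[
h_I\,c_2^{\lfloor q/2\rfloor-1},\qquad \emptyset\ne I\subset[5,q-2],
\]
are linearly independent in $H^*(B\Gamma_q)$.
\end{thm}
\begin{proof}
We have $H^*(M_\Gamma)=H^*(\Gamma)$, and we may compute on the invariant
submanifold $\R^N\times0$. There $TM$ is the sum of the flat bundle
defined by $g$ and of plane bundles $L_1,\dots,L_\ell$ on which $\Gamma$
acts by rotations. The forms $c_j$ vanish for the flat summand. The
forms $h_i$ vanish for each $L_a$, because its connection \eqref{conn}
is metric. Thus $h_i$ represents the Borel class pulled back from
$SL_N(\Q)$. The form $c_{2k}$ represents a non-zero multiple of
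$\sum_ae_a^{2k}$, where $e_a$ is the Euler class of $L_a$. As
polynomials in $\ell$ variables, these power sums are algebraically
independent for $k\le\ell$. It is therefore enough to prove that
\begin{equation}\label{LH}
H^*(SL_N(\Q))\otimes\R[e_1,\dots,e_\ell]_{\le N}\to H^*(\Gamma)
\end{equation}
is injective, where the subscript bounds the polynomial degree.

The central subgroup $(\Q/\Z)^\ell$ of constant rotations is acyclic over
$\R$. The quotient of $\Gamma$ by it is $A\rtimes SL_N(\Q)$, where
$A=\Q^N\oplus((\Q^N)^*)^\ell$. In the Hochschild--Serre spectral sequence
of this semidirect product, multiplication by $2$ on $A$ acts on the row
with coefficients $H^k(A)=\Lambda^k\operatorname{Hom}(A,\R)$ by $2^k$. So
the spectral sequence degenerates. By complete reducibility the
invariants are a direct summand of $H^k(A)$. Hence
$H^*(SL_N(\Q))\otimes H^*(A)^{SL_N(\Q)}$ embeds in $E_\infty$. By
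multiplicativity it remains to prove that
$\R[e_1,\dots,e_\ell]_{\le N}$ embeds in $H^*(A)$.

The standard lattice in $A$ lifts to $\Gamma$. Its homotopy quotient is
the torus $T^N\times(T^N)^\ell$, on which $L_a$ is a Poincar\'e bundle.
So $e_a$ restricts, up to sign, to
$\omega_a=\sum_kdv_k\wedge d\eta_{a,k}$. Let $P$ be a non-zero
homogeneous polynomial of degree $d\le N$, and choose $x\in\R^\ell$ with
$P(x)\neq0$. The substitution $\eta_a=x_a\eta$ sends
$P(\omega_1,\dots,\omega_\ell)$ to $P(x)\,\omega^d$, where $\omega$ is the
symplectic form of $\R^{2N}$. This is non-zero, which proves the
injectivity of \eqref{LH}. The assertion about $\chi$ follows from
\eqref{ker}.

For the last assertion take $\ell=1$. The listed monomials have
$q-3\le|J|\le q-2=N$ and $i_1\ge5$, so $i_1+|J|\ge q+2$.
\end{proof}

\section{Relation with representation varieties}\label{S:rep}

Finally we show that the cycles of $F_qC(n)$ do not detect all classes.
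For even $q$ the following theorem applies, for example, to the Vey
monomial $h_nc_2^{q/2}$. The proof uses the action on a building attached
to a divisor at infinity of a representation variety, in the manner of
Culler and Shalen \cite{CuS}.

\begin{thm}\label{vanish}
Let $n\ge3$ be odd and $|J|=q\ge1$. Then $\la h_nc_J,z\ra=0$ for every
cycle $z\in F_qC(n)$. In particular $\chi(h_nc_J)=0$ whenever $E$ has rank
$n$ and $\Gamma$ acts trivially on the $q$-manifold $M$.
\end{thm}
\begin{proof}
The second assertion follows from the first, because the homology of
$M\times B\Gamma$ is spanned by products of cycles of dimension at most
$q$ in $M$ with cycles of $\Gamma$.

\emph{Step 1: reduction to an algebraic form.}
Replacing $g$ by $g/(\det g)^{1/n}$ replaces $R$ by its traceless part.
This changes $c_J$ by a combination of monomials $c_1c_{J'}$ with
$|J'|=q-1$. In $WO_{n,q}$ we have $h_nc_1c_{J'}=d(h_1h_nc_{J'})$. So we
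may compute $c_J$ from the traceless part of $R$. The same replacement
does not change the Borel class $h_n$ of a flat bundle.

Only the component of $z$ with $j=q$ contributes to the pairing. By
\eqref{nat} it lifts to a cycle of the group $C^\infty(\square^q,G_n)$.
Represent this cycle by a class $\zeta\in H_{2n-1+q}(X)$, where $X$ is a
finite connected simplicial complex. After the replacement above we have
a smooth family of representations $\rho_y:\pi_1X\to SL_n(\R)$,
$y\in\square^q$.

For any family $\rho$ of representations in $SL_n(\Cb)$, let
$\xi\in H^{2n-1}(X;\Cb)$ be the class of $\tr(S^{-1}dS)^{2n-1}$, where $S$
is a Hermitian metric on the flat bundle. As $n>1$, this class is
locally constant in the family \cite{CS}. Let $\Omega^*$ denote forms on
the parameter space, and put
\[
a=[d\rho\,\rho^{-1}]\in H^1(X;\mathfrak{gl}_n\otimes\Omega^1),\qquad
\gamma=\prod_{j\in J}\tr(a^j)\in H^q(X;\Omega^q).
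\]
Here $\pi_1X$ acts on $\mathfrak{gl}_n$ by conjugation. The class $\gamma$
does not change when $\rho$ is conjugated by an invertible matrix of
functions. The part of the curvature of degree one in the parameters
represents $\pm a$, and integration of simplicial forms is multiplicative
in cohomology \cite{Du}. Hence $\la h_nc_J,z\ra$ is a constant multiple of
the integral over $\square^q$ of the $q$-form
\begin{equation}\label{omega}
\omega=\la\xi\cup\gamma,\zeta\ra .
\end{equation}

Partition $\operatorname{Hom}(\pi_1X,SL_n(\Cb))$ into finitely many smooth
connected locally closed subvarieties. On a dense open subset of
$\square^q$ our family lies locally in one of them, say $V$. The class
$\xi$ is constant on $V$, and it is real. It suffices to prove that the
algebraic form \eqref{omega} on $V$ is zero.

Let $\bar V$ be a smooth projective compactification of $V$. Let $D$ be
an irreducible divisor in $\bar V\setminus V$, with local ring
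$\co\subset F=\Cb(V)$, valuation $v$ and uniformizer $t$. We show in the
next two steps that $\omega$ has no pole along $D$.

\emph{Step 2: a decomposition of $X$.}
The building $\cb$ of $SL_n(F)$ consists of the additive norms
\[
\nu\Bigl(\sum a_ke_k\Bigr)=\min_k\,\bigl(v(a_k)+\alpha_k\bigr),
\]
where $(e_k)$ is a basis of $F^n$ of determinant $1$ and the $\alpha_k$
are real numbers with sum $0$; see \cite{BT}. It is contractible, and
$SL_n(F)$ preserves the distance $\sup|\nu-\nu'|$. The multiset of the
$\alpha_k$ modulo $\Z$ is an invariant continuous function of $\nu$. The
vertices of $\cb$ are the norms for which all the $\alpha_k$ are
congruent modulo $\Z$. The stabilizer of a vertex preserves an
$\co$-lattice.

Choose a continuous $\pi_1X$-equivariant map $\phi:\tilde X\to\cb$. Choose
$r>0$ so that the balls of radius $2r$ about the vertices of $\cb$ are
disjoint. After subdivision we have $X=X_1\cup X_2$, where $X_1$ and
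$X_2$ are subcomplexes over which the distance from $\phi$ to the set of
vertices is less than $2r$ and greater than $r$, respectively. The
fundamental group of each component of $X_1$ preserves an $\co$-lattice.
So the image $\bar\gamma$ of $\gamma$ in
$H^q(X;\Omega^q_F/\Omega^q_{\co})$ restricts to zero on $X_1$.

\emph{Step 3: $\xi$ restricts to zero on $X_2$.}
Over $X_2$ the exponents $\alpha_k$ are never all congruent. By
compactness there is $\epsilon>0$ with the following property for every
sufficiently fine subdivision of $X_2$. On each simplex, the exponents at
its vertices fall into two non-empty groups, whose sizes do not depend on
the vertex, and exponents from different groups are at distance at least
$\epsilon$ in $\R/\Z$. Fix $0<\delta<\epsilon/(8n)$. Subdivide so that, in
addition, the image under $\phi$ of each lifted simplex has diameter at
most $\delta$.

For each vertex $w$ of $\tilde X$ over $X_2$ choose, equivariantly, a basis
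$(e^w_k)$ and exponents $(\alpha^w_k)$ for $\phi(w)$. Let $P\in V$ tend to
a general point of $D$. Give the fibre at $w$ of the flat bundle $\rho_P$
the metric in which the vectors $|t(P)|^{-\alpha_k^w}e_k^w(P)$ are
orthonormal. Interpolate linearly over simplices to get a metric $S$.

Let $w$ and $w'$ be vertices of one simplex, and write
$e_l^{w'}=\sum_k a_{kl}e_k^w$. A non-zero entry of the transition matrix
between the orthonormal bases is $O(|t|^\theta)$, where
\[
\theta=v(a_{kl})+\alpha_k^w-\alpha_l^{w'}\ge-\delta .
\]
If the two exponents belong to different groups, then $\theta$ is at
distance at least $\epsilon$ from $\Z$, and so $\theta\ge\epsilon$.

Write $S$ in the orthonormal basis of one vertex, and let $S'$ be its
block diagonal part for the two groups. The matrices $S^{\pm1}$,
$S'^{\pm1}$, $dS$ and $dS'$ are $O(|t|^{-2\delta})$. The matrix $S-S'$ and
its differential are $O(|t|^{\epsilon-\delta})$. Therefore
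\[
\tr(S^{-1}dS)^{2n-1}=\tr(S'^{-1}dS')^{2n-1}+O(|t|^{\epsilon-8n\delta}).
\]
The first term on the right is zero by the Amitsur--Levitzki identity,
since both blocks have size less than $n$. Thus the fixed class
$\xi|_{X_2}$ is represented by simplicial cocycles tending to zero. As
$X_2$ is finite, the class is zero.

\emph{Step 4: conclusion.}
By Steps 2 and 3 we have $\xi\cup\bar\gamma=0$ on $X$, so $\omega$ has no
pole along $D$. Since $D$ was arbitrary, $\omega$ is holomorphic on
$\bar V$.

The period of $\omega$ over a $q$-cycle $Y$ in $V$ is, up to sign, the
value on $\zeta\times Y$ of the product of $\xi$ with the class $c_J$ of
the tautological bundle on $X\times V$. The latter class is $(2\pi i)^q$
times a rational class. So $\eta=i^{-q}\omega$ has real periods on $V$,
and $\eta-\bar\eta$ lies in the kernel of
$H^q(\bar V;\Cb)\to H^q(V;\Cb)$. By \cite{De} this kernel is a Hodge
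substructure and contains no non-zero holomorphic form. The forms $\eta$
and $\bar\eta$ have the different types $(q,0)$ and $(0,q)$. Hence
$\eta=0$.
\end{proof}

The theorem gives no information on cycles of general group actions which
do not come from $F_qC(n)$. The first case that we leave open is whether
$\chi(h_3c_2)$ can be non-zero for a bundle of rank $3$ on a surface.

\end{document}
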